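\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fy}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\Sw}{\mathscr S}
\newcommand{\dd}{\mathsf d}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Fourier integral operators with non-smooth symbols]
{A short proof of continuity and trace ideal estimates for Fourier
integral operators with non-smooth symbols}
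\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the continuity and Schatten--von Neumann theorem
of Toft, Concetti and Garello for Fourier integral operators whose
amplitudes lie in weighted coorbit spaces and whose phases have Hessians in
a weighted Sj\"ostrand class. The proof also gives the endpoint exponents,
and bounds which are polynomial in the norm of the Hessian.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a direct proof of the main results of
Toft, Concetti and Garello in \cite{TCG} (see also \cite{TCG2}). These
results concern Fourier integral operators with rough amplitudes and phases.
They give conditions for such an operator to be bounded between weighted
modulation spaces, and to lie in a Schatten--von Neumann class
$\mathscr I_p$. We show that they all follow from one inequality for the
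kernel, combined with changes of variables and H\"older's inequality.
Interpolation is needed only for the classes $\mathscr I_p$, and there only
as the Riesz--Thorin theorem for a map from $\mathbf C^J$ to mixed Lebesgue
spaces.

For smooth amplitudes and phases, the $L^2$ theory of the operators in
question is due to Asada and Fujiwara \cite{AF}. Sj\"ostrand \cite{Sj}
showed that the modulation space $M^{\infty,1}$ is a class of symbols of
$L^2$ bounded pseudo-differential operators. Boulkhemair \cite{Bo} obtained
the same conclusion for Fourier integral operators when the amplitude and
the Hessian of the phase are in $M^{\infty,1}$. Schatten--von Neumann
estimates on $L^2$ were added by Concetti and Toft \cite{CT}, and the
weighted theory, with amplitudes in coorbit spaces \cite{FG}, was developed
in \cite{TCG}. Recently \"Oztop, Toft and \"Uster \cite{OTU} carried this
framework over to Orlicz modulation spaces and subexponential weights. We do
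not treat those extensions.

To describe the results, let $N=n_1+n_2$ and
$X=(x,y,\zeta)\in \rr{n_2}\times\rr{n_1}\times\rr m$. The operator with
amplitude $a$ and real phase $\fy$ is formally given by
\begin{equation}\label{fio}
\op_\fy(a)f(x)=(2\pi)^{-N/2}\iint a(X)e^{i\fy(X)}f(y)\,dy\,d\zeta .
\end{equation}
We assume that $\fy''\in M^{\infty,1}_{(v)}$, and use two non-degeneracy
conditions, with a constant $\dd>0$. The first is
\begin{equation}\label{det1}
n_1=n_2\quad\text{and}\quad
\left|\det\begin{pmatrix}\fy''_{x,y}&\fy''_{x,\zeta}\\
\fy''_{\zeta,y}&\fy''_{\zeta,\zeta}\end{pmatrix}\right|\ge\dd .
\end{equation}
In the second, $\varrho$ denotes orthonormal coordinates along a fixed
$m$-dimensional subspace of $\rr{N+m}$:
\begin{equation}\label{det2}
|\det\fy''_{\varrho,\zeta}|\ge\dd .
\end{equation}
The amplitude belongs to a space $\Theta^{p,q}_{(\omega)}$ which is of type
$M^{\infty,1}$ along this subspace and of type $M^{p,q}$ across it. The main
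theorem of \cite{TCG}, the last one in its section on continuity, assumes
both conditions and compatible weights. It states that $\op_\fy(a)$ maps
$M^{p_1}_{(\omega_1)}$ to $M^{p_2}_{(\omega_2)}$ if $p'\le q\le p$ and
\begin{equation}\label{exponents}
q\le p_1',p_2\le p,\qquad \frac1{p_1'}+\frac1{p_2}=\frac1p+\frac1q
\end{equation}
holds with strict inequalities, and that
$\op_\fy(a)\in\mathscr I_p(M^2_{(\omega_1)},M^2_{(\omega_2)})$ if
$q\le\min(p,p')$. This is contained in Theorem \ref{main} below. The other
principal result of \cite{TCG}, a weighted $M^p$ form of Boulkhemair's
theorem, is contained in Theorem \ref{boul}.

The proof in \cite{TCG} begins with a Fourier majorant for the Taylor
remainder of $\fy$, obtained from estimates of dilated Gaussians. It then
treats separately amplitudes in $M^{\infty,1}_{(\omega)}$, kernels in
$M^\infty$ and kernels in $M^1$. These cases are joined by means of a kernel
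theorem, a Schatten--von Neumann theorem for pseudo-differential operators,
and repeated interpolation of coorbit spaces, modulation spaces and trace
ideals.

Two observations replace these steps. First, $\fy$ is the sum of a smooth
phase, which is handled by integration by parts, and an element of the
algebra $M^{\infty,1}_{(v)}$, whose exponential stays in that algebra.
Second, a single use of H\"older's inequality separates the amplitude from
the test functions, for all exponents at once. What remains is a weighted
composition operator between Lebesgue spaces. The estimate needed for it is
a form of Young's convolution inequality, with the same proof, and
\eqref{exponents} is Young's condition on the exponents. As a by-product,
the strictness in \eqref{exponents}, the restriction $p'\le q$, and the
assumption $v(t\cdo)\le Cv$, $0\le t\le1$, of \cite{TCG} all disappear. The
factor $\exp(C\Vert\fy''\Vert)$ becomes a power of $1+\Vert\fy''\Vert$.

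Several ingredients are borrowed. The localization by short-time Fourier
transforms and the argument from Lemma \ref{marginals} to Theorem \ref{boul}
are those of \cite{Bo,TCG}, and the substitutions based on \eqref{det2} have
close counterparts in \cite{TCG}. Integration by parts for smooth phases is
used as in \cite{CNR}. Splitting an element of the Sj\"ostrand class into a
smooth and a small part is a known device (see e.g.\ \cite{NT}), and it is
noted in \cite{NPT} that a phase may be perturbed by an element of a Wiener
type algebra. Bishop \cite{Bi} obtained $\mathscr I_p$ estimates, $p\le2$, by
testing $ae^{i\fy}$ against $g_j\otimes\overline{f_j}\otimes1$. For
pseudo-differential operators, the use of Young's inequality is classical
\cite{GH,To}. No result on Fourier integral or pseudo-differential operators
is used in our proofs.

Section \ref{prel} collects standard facts, Section \ref{cont} contains the
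theorems and their proofs, and Section \ref{cons} specializes them to
amplitudes which are independent of $y$.

\section{Preliminaries}\label{prel}

We write $(f,g)$ for the extension of the $L^2$ product, $p'$ for the
exponent conjugate to $p\in[1,\infty]$, and $\eabs x=(1+|x|^2)^{1/2}$. The
notation $A\lesssim B$ means $A\le CB$ for a constant $C$.

The class $\mathscr P(\rr n)$ consists of the positive measurable $\omega$
such that $\omega(x+y)\lesssim\omega(x)\eabs y^M$ for some $M$. Convolution
with a bump function gives an equivalent continuous weight, so we take all
weights to be continuous. A weight $v\in\mathscr P$ is
\emph{submultiplicative} if $v(x+y)\lesssim v(x)v(y)$. Then $v\gtrsim1$, as
is seen by taking $j$th roots in
$\eabs{jx}^{-M}\lesssim v(jx)\le (Cv(x))^j$.

\subsection{Modulation spaces}
Our reference here is \cite[Chapters 11 and 12]{Gr}. For a real window
$\chi\in\Sw(\rr n)\setminus0$, put
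\[
V_\chi f(x,\xi)=\mathscr F(f\,\chi(\cdo-x))(\xi),\qquad
\mathscr Ff(\xi)=(2\pi)^{-n/2}\int f(x)e^{-i\scal x\xi}\,dx .
\]
Moyal's identity says that $(f,g)=(V_\chi f,V_\chi g)$ for $f\in\Sw'$,
$g\in\Sw$, if $\nm\chi{L^2}=1$. For another window $\psi$ one has
$V_\chi\psi\in\Sw$ and
\begin{equation}\label{window}
|V_\chi f|\le\nm\psi{L^2}^{-2}\,|V_\psi f|*|V_\chi\psi| .
\end{equation}
Let $\omega\in\mathscr P(\rr{2n})$. By \eqref{window} and the inequalities of
Minkowski and H\"older, any mixed Lebesgue norm of $\omega V_\chi f$ is
independent of $\chi$ up to equivalence, and dominates
$\sup|\omega V_\chi f|$ up to a constant. Taking $L^p$ in $x$ and then $L^q$
in $\xi$ defines the Banach space $M^{p,q}_{(\omega)}$, and
$M^p_{(\omega)}=M^{p,p}_{(\omega)}$.

For $f\in\Sw'$, the possibly infinite norm $\nm f{M^p_{(\omega)}}$ is
equivalent to the supremum of $|(f,g)|$ over $g\in\Sw$ with
$\nm g{M^{p'}_{(1/\omega)}}\le1$. If $p<\infty$, then $\Sw$ is dense in
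$M^p_{(\omega)}$ and the dual space is $M^{p'}_{(1/\omega)}$. Consequently a
linear map $T:\Sw\to\Sw'$ with
\begin{equation}\label{form}
|(Tf,g)|\le B\nm f{M^{p_1}_{(\omega_1)}}\nm g{M^{p_2'}_{(1/\omega_2)}},
\qquad f,g\in\Sw,
\end{equation}
extends uniquely to a map $M^{p_1}_{(\omega_1)}\to M^{p_2}_{(\omega_2)}$ of
norm $\lesssim B$. When $p_1=\infty$, the extension is given by
$(Tf,g)=(f,T^*g)$, and uniqueness refers to weak$^*$ continuous maps into
$\Sw'$.

Since $\mathscr F$ turns products into convolutions,
\begin{equation}\label{product}
|V_{\chi\psi}(fg)(x,\cdo)|\le|V_\chi f(x,\cdo)|*|V_\psi g(x,\cdo)| .
\end{equation}
Hence, if $v=v(\xi)$ is submultiplicative, $M^{\infty,1}_{(v)}$ is a Banach
algebra with unit, up to a constant factor in the norm. Its norm is
translation invariant, and by Fourier inversion it is embedded in
$C\cap L^\infty$.

Let $H_f(\xi)=\sup_x|\omega V_\chi f|(x,\xi)$. A sequence $f_j$ in
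$M^{\infty,1}_{(\omega)}$ converges \emph{narrowly} to $f$ if $f_j\to f$ in
$\Sw'$ and $H_{f_j}\to H_f$ in $L^1$. The following known fact
\cite{Sj,To} is needed only for a uniqueness statement.

\begin{lemma}\label{narrow}
Every $f\in M^{\infty,1}_{(\omega)}$ is a narrow limit of Schwartz functions.
\end{lemma}

\begin{proof}
Let $\kappa\in C_0^\infty$, $0\le\kappa\le1=\kappa(0)$, and
$f_\ep=\kappa(\ep\cdo)f$. The windows
$(\kappa(\ep(x+\cdo))-\kappa(\ep x))\chi$ are $O(\ep)$ in $\Sw$, uniformly in
$x$. By \eqref{window}, $H_{f_\ep}$ therefore differs from
$\sup_x\kappa(\ep x)|\omega V_\chi f|(x,\cdo)$ by $O(\ep)$ in $L^1$. So
$f_\ep\to f$ narrowly, by dominated convergence. Having compact support,
$f_\ep$ lies in $M^1_{(\omega)}\subseteq M^{\infty,1}_{(\omega)}$, and is a
norm limit of Schwartz functions.
\end{proof}

\subsection{Lebesgue spaces}
For $\mathsf r=(r_1,\dots,r_4)\in[1,\infty]^4$, the norm of $L^{\mathsf r}$
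on a product of four Euclidean spaces is obtained by taking the $L^{r_1}$
norm in the first variable, then the $L^{r_2}$ norm in the second, and so on.
The Riesz--Thorin theorem for these norms \cite[\S7]{BP} gives the following.
If $S$ is a linear map from $\mathbf C^J$ to measurable functions and $B>0$,
then the set of $(1/s,1/r_1,\dots,1/r_4)$ for which
$\nm{Sc}{L^{\mathsf r}}\le B\nm c{\ell^s}$ for all $c$ is convex.

We also use Hadamard's theorem \cite{Ha}: a $C^1$ map $\Phi:\rr n\to\rr n$
is a diffeomorphism if $(\Phi')^{-1}$ exists everywhere and is bounded. By
Cramer's rule it applies when $\Phi'$ is bounded and $|\det\Phi'|\ge\dd$.
In that case
\begin{equation}\label{change}
\dd\int F(\Phi(x))\,dx\le\int F(x)\,dx,\qquad F\ge0 .
\end{equation}

\subsection{Schatten--von Neumann classes}
For a bounded operator $T$ between Hilbert spaces $\mathscr H_1$ and
$\mathscr H_2$, the norm $\nm T{\mathscr I_p}$ is the supremum of the
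$\ell^p$ norms of $((Tf_j,g_j)_{\mathscr H_2})_j$ over finite orthonormal
systems $(f_j)$ and $(g_j)$. The classes $\mathscr I_p$ are stable under
composition with bounded operators \cite[Chapter 2]{Si}.

To prove that $T:\Sw\to\Sw'$ has norm $\lesssim B$ in
$\mathscr I_p(M^2_{(\omega_1)},M^2_{(\omega_2)})$, it suffices to show that
\begin{equation}\label{schatten}
\nm{((Tf_j,g_j))_j}{\ell^p}\le B
\end{equation}
for finite systems of Schwartz functions $(f_j)$ and $(g_j)$ which are
orthonormal in $M^2_{(\omega_1)}$ and $M^2_{(1/\omega_2)}$ respectively.
Indeed, systems with one element show that $T$ is bounded. Density and the
Gram--Schmidt process then extend \eqref{schatten} to all finite orthonormal
systems. Thus $\nm{RT}{\mathscr I_p}\le B$, where
$R:M^2_{(\omega_2)}\to M^2_{(1/\omega_2)}$ is the isomorphism defined by
$(Rf,g)_{M^2_{(1/\omega_2)}}=(f,g)$.

\section{Continuity and trace ideal estimates}\label{cont}

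We first reduce the problem to an operator on Lebesgue spaces. We then
estimate that operator under \eqref{det1}, and finally under \eqref{det1}
and \eqref{det2}.

\subsection{Notation and standing assumptions}\label{assume}
The variable dual to $X=(x,y,\zeta)$ is $\Xi=(\xi,\eta,z)$. Throughout,
$v=v(\Xi)\in\mathscr P(\rr{N+m})$ is submultiplicative, and
$\fy\in C(\rr{N+m})$ is real, with all second order derivatives in
$M^{\infty,1}_{(v)}$. In particular $\fy\in C^2$ and $\fy''$ is bounded. The
weights $\omega\in\mathscr P(\rr{2(N+m)})$,
$\omega_0\in\mathscr P(\rr{2N})$ and $\omega_j\in\mathscr P(\rr{2n_j})$,
$j=1,2$, satisfy the conditions of \cite{TCG}:
\begin{gather}
\frac{\omega_2(x,\xi)}{\omega_1(y,-\eta)}\lesssim\omega_0(x,y,\xi,\eta)
\lesssim\omega(X,\xi-\fy'_x(X),\eta-\fy'_y(X),-\fy'_\zeta(X)),\label{w1}\\
\omega(X,\Xi_1+\Xi_2)\lesssim\omega(X,\Xi_1)v(\Xi_2).\label{w2}
\end{gather}
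We fix an integer $\nu$ with $v\eabs\cdo^{-\nu}\in L^1$, and put
\[
\lambda=1+\nm{\fy''}{M^{\infty,1}_{(v)}},\qquad C_\fy=\dd^{-1}\lambda^\nu .
\]
Implied constants may depend on the dimensions, exponents, windows and
weights, and on the constants in \eqref{w1} and \eqref{w2}. They do not
otherwise depend on $\fy$, $\dd$ or $a$.

We use the window $\chi(X)=\chi_2(x)\chi_1(y)\chi_3(\zeta)$, whose factors are
real $C_0^\infty$ functions of $L^2$ norm one, and put
$\chi_0=\chi_2\otimes\chi_1$. We also fix a real $\psi\in C_0^\infty$ which
equals $1$ near $\supp\chi$.

\subsection{Reduction by short-time Fourier transforms}
The first lemma says that $V_\chi e^{i\fy}$ is concentrated near the graph of
$\fy'$.

\begin{lemma}\label{phase}
The function $G(\Xi)=\sup_X|V_\chi e^{i\fy}(X,\Xi+\fy'(X))|$ satisfies
$\nm{Gv}{L^1}\lesssim\lambda^\nu$.
\end{lemma}

\begin{proof}
Take an even $0\le\gamma\in C_0^\infty$ with integral one, and write
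$\fy=\fy_0+\fy_1$, where $\fy_0(X)=\int\fy(X+Y/\lambda)\gamma(Y)\,dY$. Since
$\gamma$ is even, Taylor's formula gives
\[
\fy_1(X)=-\lambda^{-2}\int\!\!\int_0^1(1-\sigma)
\scal{\fy''(X+\sigma Y/\lambda)Y}Y\,\gamma(Y)\,d\sigma\,dY .
\]
This is a superposition of translates of the entries of $\fy''$, so
$\nm{\fy_1}{M^{\infty,1}_{(v)}}\lesssim1$. The exponential series then gives
$\nm{e^{i\fy_1}}{M^{\infty,1}_{(v)}}\lesssim1$.

The function $\fy_0$ is smooth, and $|\fy''|\lesssim\lambda$ implies
\[
|\fy_0'(X+Y)-\fy'(X)|\lesssim\lambda\quad(Y\in\supp\chi),\qquad
|\partial^\alpha\fy_0|\le C_\alpha\lambda^{|\alpha|-1}\quad(|\alpha|\ge2).
\]
Hence the derivatives of order at most $\nu$ of
$Y\mapsto\chi(Y)e^{i(\fy_0(X+Y)-\scal{\fy'(X)}Y)}$ are $O(\lambda^\nu)$,
uniformly in $X$. Integration by parts yields
\[
|V_\chi e^{i\fy_0}(X,\Xi+\fy'(X))|\lesssim\lambda^\nu\eabs\Xi^{-\nu}.
\]
As $\chi=\chi\psi$, \eqref{product} now gives
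$G\lesssim\lambda^\nu\eabs\cdo^{-\nu}*\sup_X|V_\psi e^{i\fy_1}(X,\cdo)|$.
Multiply by $v$ and integrate.
\end{proof}

Let $a\in M^\infty_{(\omega)}$; this space contains all amplitudes considered
below. For $\phi\in C_0^\infty$ we have
$|\mathscr F(\phi a)(-\Xi)|\le C_{\phi,a}v(\Xi)$ by \eqref{w2}, and
$v\,\mathscr F(\phi e^{i\fy})\in L^1$ by Lemma \ref{phase}, whose proof works
for any $C_0^\infty$ window. The product $b=ae^{i\fy}$ is therefore defined as
a distribution by Parseval's formula, and \eqref{product} holds for it. Put
\[
E_a(X,\Xi)=|V_\chi b(X,\Xi+\fy'(X))|\,\omega(X,\Xi).
\]
By \eqref{product} and \eqref{w2},
\begin{equation}\label{Ea}
E_a(X,\cdo)\lesssim(Gv)*|\omega V_\psi a|(X,\cdo).
\end{equation}
Minkowski's inequality and Lemma \ref{phase} give
\begin{equation}\label{Enorm}
\Vert E_a\Vert\lesssim\lambda^\nu\Vert\omega V_\psi a\Vert
\quad\text{for every mixed Lebesgue norm.}
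\end{equation}
In particular $E_a$ is bounded, so $V_\chi b$ has polynomial growth and
$b\in\Sw'$. We can now read \eqref{fio} as an oscillatory integral.

\begin{defn}\label{defop}
A \emph{cut-off sequence} is a sequence $\kappa_j\in C_0^\infty(\rr m)$ which
tends to $1$ pointwise and satisfies
$\sup_j\nm{\partial^\alpha\kappa_j}{L^\infty}<\infty$ for all $\alpha$. We
say that $\op_\fy(a)$ is \emph{defined} if there is $K_a\in\Sw'(\rr N)$ with
\begin{equation}\label{kernel}
(K_a,k)=(2\pi)^{-N/2}\lim_{j\to\infty}(ae^{i\fy},k\otimes\kappa_j),
\qquad k\in\Sw(\rr N),
\end{equation}
for all cut-off sequences. We then put
$(\op_\fy(a)f,g)=(K_a,g\otimes\overline f)$.
\end{defn}

For $a\in\Sw$ this is \eqref{fio}. Remark \ref{same} compares it with the
definition in \cite{TCG}.

Let $h(z)=c\eabs z^{-m-1}$, with $c$ chosen so that $\int_{\rr m}h=1$. For a
continuous function $W$ on $\rr{2N}$ we set
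\begin{align*}
P(X,\Xi)&=(x,y,\xi+\fy'_x(X),\eta+\fy'_y(X)),\\
UW(X,\Xi)&=\dd\,h(z+\fy'_\zeta(X))\,W(P(X,\Xi)).
\end{align*}
All our estimates come from the following inequality.

\begin{prop}\label{basic}
Let $a\in M^\infty_{(\omega)}$, $k\in\Sw(\rr N)$ and
$W_k=V_{\chi_0}k/\omega_0$. If $E_a\,UW_k\in L^1$, then the limit in
\eqref{kernel} exists, is independent of $(\kappa_j)$, and satisfies
\begin{equation}\label{master}
|(K_a,k)|\lesssim\dd^{-1}\iint E_a\,|UW_k|\,dX\,d\Xi .
\end{equation}
\end{prop}

\begin{proof}
Moyal's identity and a translation in $\Xi$ give
\[
(b,k\otimes\kappa_j)=\iint V_\chi b(X,\Xi+\fy')\,
\overline{V_{\chi_0}k(P)\,V_{\chi_3}\kappa_j(\zeta,z+\fy'_\zeta)}\,dX\,d\Xi .
\]
By \eqref{w1} and \eqref{w2},
\[
\omega_0(P)\lesssim\omega(X,\xi,\eta,-\fy'_\zeta)
\lesssim\omega(X,\Xi)\,v(0,0,-z-\fy'_\zeta).
\]
Integration by parts shows that
$|V_{\chi_3}\kappa_j(\zeta,z)|\,v(0,0,-z)\lesssim h(z)$, uniformly in $j$ and
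$\zeta$. So the integrand is $\lesssim\dd^{-1}E_a|UW_k|$ in modulus. Since
$V_{\chi_3}\kappa_j\to V_{\chi_3}1$ pointwise, dominated convergence applies.
\end{proof}

We record two facts about $W_k$. Write
$(F_2\otimes F_1)(x,y,\xi,\eta)=F_2(x,\xi)F_1(y,\eta)$. First,
\begin{equation}\label{decay}
|W_k|\le C_k\,\eabs\cdo^{-2N-1}\otimes\eabs\cdo^{-2N-1},
\end{equation}
where $C_k$ is a Schwartz seminorm of $k$. Second, in proving assertions
which do not mention $\omega_0$, we may and do take $\omega_0$ equal to the
left-hand side of \eqref{w1}. Then
\begin{equation}\label{tensor}
W_{g\otimes\overline f}=F_2\otimes F_1,\qquad
F_1(y,\eta)=\overline{(\omega_1V_{\chi_1}f)(y,-\eta)},\quad
F_2=V_{\chi_2}g/\omega_2,
\end{equation}
and $\nm{F_1}{L^s}=\nm f{M^s_{(\omega_1)}}$,
$\nm{F_2}{L^s}=\nm g{M^s_{(1/\omega_2)}}$ for every $s$.

It remains to estimate $U$. For fixed $\Xi$ we use the measure and the maps
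\[
d\mu_\Xi=\dd\,h(z+\fy'_\zeta(X))\,dX,\qquad
P_1=(y,\eta+\fy'_y(X)),\qquad P_2=(x,\xi+\fy'_x(X)).
\]

\subsection{Amplitudes in a weighted Sj\"ostrand class}
For $1<p<\infty$, and with an exponential in place of $\lambda^\nu$, the next
theorem is the extension of Boulkhemair's result in \cite{TCG}. For
$p=1,\infty$ see also \cite{OTU}.

\begin{thm}\label{boul}
Let the assumptions of Subsection \ref{assume} and \eqref{det1} hold.
\begin{enumerate}
\item The operator $\op_\fy(a)$ is defined for all
$a\in M^{\infty,1}_{(\omega)}$. The map $a\mapsto K_a\in\Sw'$ is continuous
both for norm convergence and for narrow convergence, and it is the only
such extension of its restriction to $\Sw$.
\item For $a\in M^{\infty,1}_{(\omega)}$ and $p\in[1,\infty]$, the operator
$\op_\fy(a)$ extends uniquely to a map
$M^p_{(\omega_1)}\to M^p_{(\omega_2)}$, of norm
$\lesssim C_\fy\nm a{M^{\infty,1}_{(\omega)}}$.
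\end{enumerate}
\end{thm}

Condition \eqref{det1} enters only through the following lemma.

\begin{lemma}\label{marginals}
If \eqref{det1} holds, then
$\nm{F\circ P_j}{L^s(\mu_\Xi)}\le\nm F{L^s}$ for $j=1,2$, all $\Xi$, all
$s\in[1,\infty]$ and all continuous $F$.
\end{lemma}

\begin{proof}
We may assume that $s=1$ and $F\ge0$. For fixed $x$, the map
$(y,\zeta)\mapsto(\xi+\fy'_x,z+\fy'_\zeta)$ has the bounded Jacobian matrix in
\eqref{det1}. Apply \eqref{change} to $F(x,\cdo)\otimes h$ and integrate in
$x$. This is the case $j=2$. For $j=1$, interchange $x$ and $y$, which
transposes the matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boul}]
By H\"older's inequality and Lemma \ref{marginals},
\begin{equation}\label{schur}
\int|U(F_2\otimes F_1)(X,\Xi)|\,dX=\int|F_1(P_1)F_2(P_2)|\,d\mu_\Xi
\le\nm{F_1}{L^p}\nm{F_2}{L^{p'}}
\end{equation}
for every $\Xi$. By \eqref{Enorm},
$\int\sup_XE_a\,d\Xi\lesssim\lambda^\nu\nm a{M^{\infty,1}_{(\omega)}}$.
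Insert these bounds in Proposition \ref{basic}. With \eqref{decay}, they show
that $K_a\in\Sw'$ exists and is norm continuous in $a$. With \eqref{tensor},
they give \eqref{form} for $p_1=p_2=p$, and hence (2).

Suppose that $a_j\to a$ narrowly. Every subsequence has a further subsequence
along which $H_{a_j}$ has an integrable majorant. By \eqref{window} this
property does not depend on the window, so along that subsequence
$|\omega V_\psi(a_j-a)|(X,\Xi)\le H(\Xi)$ for some $H\in L^1$. Also
$V_\psi(a_j-a)\to0$ pointwise. By \eqref{Ea} and \eqref{master},
\[
|(K_{a_j-a},k)|\lesssim\dd^{-1}\iiint(Gv)(\Xi-\Xi_1)\,
|\omega V_\psi(a_j-a)|(X,\Xi_1)\,|UW_k(X,\Xi)|\,dX\,d\Xi\,d\Xi_1 .
\]
Since $\sup_\Xi\int|UW_k|\,dX<\infty$ by \eqref{decay} and \eqref{schur},
this tends to zero by dominated convergence. Thus $K_{a_j}\to K_a$.
Uniqueness follows from Lemma \ref{narrow}.
\end{proof}

\subsection{Amplitudes in coorbit spaces}
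Let $\rr{N+m}=V_1\oplus V_2$ be an orthogonal decomposition with
$\dim V_2=m$, and write
\[
X=t+\varrho,\qquad\Xi=\tau+u,\qquad t,\tau\in V_1,\quad\varrho,u\in V_2 .
\]
From now on mixed norms refer to the order $(\varrho,t,\tau,u)$. The space
$\Theta^{p,q}_{(\omega)}$ consists of the $a\in\Sw'(\rr{N+m})$ with
$\omega V_\chi a\in L^{(\infty,p,q,1)}$. Thus, for finite $p$ and $q$,
\[
\nm a{\Theta^{p,q}_{(\omega)}}=\int_{V_2}\Big(\int_{V_1}\Big(\int_{V_1}
\sup_{\varrho\in V_2}|\omega V_\chi a|^p\,dt\Big)^{q/p}d\tau\Big)^{1/q}du .
\]

\begin{thm}\label{main}
Let the assumptions of Subsection \ref{assume}, \eqref{det1} and \eqref{det2}
hold. Let $1\le q\le p\le\infty$ and $a\in\Theta^{p,q}_{(\omega)}$. Then
$\op_\fy(a)$ is defined, and has the following properties.
\begin{enumerate}
\item If $p_1,p_2\in[1,\infty]$ satisfy \eqref{exponents}, then $\op_\fy(a)$
extends uniquely to a continuous map
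$M^{p_1}_{(\omega_1)}\to M^{p_2}_{(\omega_2)}$.
\item If $q\le\min(p,p')$, then
$\op_\fy(a)\in\mathscr I_p(M^2_{(\omega_1)},M^2_{(\omega_2)})$.
\item If $q=p$, then $K_a\in M^p_{(\omega_0)}$.
\end{enumerate}
In each case the corresponding norm is
$\lesssim C_\fy\nm a{\Theta^{p,q}_{(\omega)}}$. When $q=p$, the assumption
\eqref{det1} may be omitted.
\end{thm}

The proof rests on the following form of Young's inequality.

\begin{lemma}\label{young}
Let \eqref{det2} hold, and let $W$, $F_1$ and $F_2$ be continuous.
\begin{enumerate}
\item If $s\in[1,\infty]$, then
$\nm{UW}{L^{(1,s,s,\infty)}}\le\nm W{L^s}$.
\item If also \eqref{det1} holds, $1\le s\le s_1,s_2\le r\le\infty$ and
$1/s_1+1/s_2=1/s+1/r$, then
\[
\nm{U(F_2\otimes F_1)}{L^{(1,s,r,\infty)}}
\le\nm{F_1}{L^{s_1}}\nm{F_2}{L^{s_2}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{change} for the map $\varrho\mapsto z+\fy'_\zeta(t+\varrho)$, the
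measure $\dd\,h(z+\fy'_\zeta)\,d\varrho$ on $V_2$ has mass at most one. So
H\"older's inequality in $\varrho$ gives, for every $\Xi$,
\begin{equation}\label{fibre}
\Big\Vert\int_{V_2}|UW|\,d\varrho\Big\Vert_{L^s(dt)}
\le\nm{W\circ P}{L^s(\mu_\Xi)} .
\end{equation}
Next fix $x$, $y$ and $u$. The map
$(\tau,\zeta)\mapsto\tau+u+\fy'(X)\in V_1\oplus V_2$ has the Jacobian matrix
\[
\begin{pmatrix}I&\fy''_{t,\zeta}\\0&\fy''_{\varrho,\zeta}\end{pmatrix}.
\]
Applying \eqref{change} to $|W(x,y,\cdo)|\otimes h$ and integrating in $x$
and $y$, we get
\begin{equation}\label{joint}
\int_{V_1}\Big(\int|W\circ P|\,d\mu_{\tau+u}\Big)d\tau\le\nm W{L^1},
\qquad u\in V_2 .
\end{equation}
Assertion (1) follows from \eqref{fibre} and, when $s<\infty$, from
\eqref{joint} applied to $|W|^s$.

In (2) we may assume that $F_j\ge0$ and $\nm{F_j}{L^{s_j}}=1$. If $r=\infty$,
the claim follows from \eqref{fibre}, H\"older's inequality and Lemma
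\ref{marginals}. If $r<\infty$, write
\[
F_1F_2=(F_1^{s_1}F_2^{s_2})^{1/r}\,(F_1^{s_1})^{1/s_1-1/r}\,
(F_2^{s_2})^{1/s_2-1/r},
\]
with $F_j$ evaluated at $P_j$. The three outer exponents are non-negative and
have sum $1/s$. By H\"older's inequality and Lemma \ref{marginals},
\[
\nm{F_1(P_1)F_2(P_2)}{L^s(\mu_\Xi)}^r
\le\int F_1(P_1)^{s_1}F_2(P_2)^{s_2}\,d\mu_\Xi .
\]
By \eqref{joint}, the integral of the right-hand side in $\tau$ is at most
one. Together with \eqref{fibre} this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $B=C_\fy\nm a{\Theta^{p,q}_{(\omega)}}$. Proposition \ref{basic},
H\"older's inequality and \eqref{Enorm} show that $(K_a,k)$ exists and
\begin{equation}\label{dual}
|(K_a,k)|\lesssim B\,\nm{UW_k}{L^{(1,p',q',\infty)}},
\end{equation}
whenever the last norm is finite. By \eqref{decay} and Lemma \ref{young}\,(2)
with $s=s_1=p'$ and $r=s_2=q'$, that norm is $\lesssim C_k$. If $q=p$, part
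(1) of the lemma gives the same bound without \eqref{det1}. Hence
$\op_\fy(a)$ is defined.

If $q=p$, then \eqref{dual} and Lemma \ref{young}\,(1) give
$|(K_a,k)|\lesssim B\nm k{M^{p'}_{(1/\omega_0)}}$. This proves (3). By
\eqref{tensor} it also proves (1) in this case, where $p_1'=p_2=p$.

In general, \eqref{exponents} says exactly that
$(s,r,s_1,s_2)=(p',q',p_1,p_2')$ satisfies the conditions of Lemma
\ref{young}\,(2). So \eqref{dual} and \eqref{tensor} give \eqref{form}, up to
a constant factor, and (1) follows.

For (2), take $f_j$ and $g_j$, $1\le j\le J$, as in \eqref{schatten}. The
functions $F_{1,j}$ and $F_{2,j}$ given by \eqref{tensor} form two orthonormal
systems in $L^2$. The functionals $f\mapsto(\omega_1V_{\chi_1}f)(y,\eta)$ are
uniformly bounded on $M^2_{(\omega_1)}$, so Bessel's inequality gives
$\sum_j|F_{1,j}|^2\lesssim1$ pointwise. Likewise
$\sum_j|F_{2,j}|^2\lesssim1$. For $c\in\mathbf C^J$ let
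\[
Sc=U\Big(\sum_jc_j\,F_{2,j}\otimes F_{1,j}\Big).
\]
We claim that, uniformly in $J$ and in the systems,
\begin{equation}\label{S}
\nm{Sc}{L^{(1,s,r,\infty)}}\lesssim\nm c{\ell^s}
\qquad\text{when}\quad r\ge\max(s,s').
\end{equation}
In the $(1/s,1/r)$ plane this range is a triangle. By the Riesz--Thorin
theorem it is enough to check its three vertices.
\begin{itemize}
\item For $(s,r)=(1,\infty)$, use the triangle inequality and Lemma
\ref{young}\,(2) with $s_1=s_2=2$.
\item For $(s,r)=(2,2)$, use Lemma \ref{young}\,(1) and the orthonormality of
the functions $F_{2,j}\otimes F_{1,j}$.
\item For $(s,r)=(\infty,\infty)$, use Lemma \ref{young}\,(1) and the bound
$\sum_j|F_{2,j}\otimes F_{1,j}|\lesssim1$, which follows from the
Cauchy--Schwarz inequality.
\end{itemize}
This proves \eqref{S}. The side $r=s$ involves only the last two vertices,
and so does not need \eqref{det1}.

If $q\le\min(p,p')$, then \eqref{S} applies to $(s,r)=(p',q')$. Taking
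$k=\sum_jc_j\,g_j\otimes\overline{f_j}$ in \eqref{dual}, we obtain
\[
\Big|\sum_j\overline{c_j}\,(\op_\fy(a)f_j,g_j)\Big|
\lesssim B\nm c{\ell^{p'}} .
\]
This is \eqref{schatten}, up to a constant factor, and (2) follows.
\end{proof}

\begin{rem}\label{same}
In \cite{TCG} the operator is defined by localizing with the translates of a
function $\theta=\theta_0\cdot(\chi_0\otimes1)$, where
$\theta_0\in C_0^\infty(\rr{N+m})$ is real. With the normalization
$\int\theta=1$, that definition of $(2\pi)^{N/2}(K_a,k)$ reads
\[
\int(b,(k\otimes1)\theta(\cdo-X))\,dX
=(2\pi)^{m/2}\iiint V_{\theta_0}b(X,\xi,\eta,0)\,
\overline{V_{\chi_0}k(x,y,\xi,\eta)}\,dX\,d\xi\,d\eta ,
\]
and the last integral is required to converge absolutely. It does so in
Theorems \ref{boul} and \ref{main}. Indeed, by \eqref{window} the integral of
the modulus is at most $\iint|V_\chi b|\,\Psi(x,y,\Xi)\,dX\,d\Xi$ with
$\Psi$ rapidly decreasing. As in Proposition \ref{basic}, this is bounded by
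a multiple of $\iint E_a\,UW$, where $W$ is the right-hand side of
\eqref{decay}, and we have seen that this is finite.

Now insert a factor $\kappa_j(\zeta)$ in the first integral. The result is
$(b,k\otimes(\kappa_j*\theta_3))$, where $\theta_3=\iint\theta\,dx\,dy$. Since
$\kappa_j*\theta_3$ is a cut-off sequence, dominated convergence shows that
the two definitions agree.
\end{rem}

\section{Consequences}\label{cons}

We finish with amplitudes which are independent of $y$. For these,
$\Theta^{p,q}_{(\omega)}$ reduces to an ordinary modulation space. Let
$n_1=n_2=m=n$ and $v(\Xi)=v_1(\eta)v_2(\xi,z)$, where $v_1$ and $v_2$ are
submultiplicative. In place of \eqref{w1} and \eqref{w2}, suppose that
$\omega_1,\omega_2\in\mathscr P(\rr{2n})$ and
$\widetilde\omega\in\mathscr P(\rr{4n})$ satisfy
\begin{equation}\label{w3}
\begin{aligned}
\omega_2(x,\xi)&\lesssim\omega_1(y,-\fy'_y(X))\,
\widetilde\omega(x,\zeta,\xi-\fy'_x(X),-\fy'_\zeta(X)),\\
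\omega_1(y,\eta_1+\eta_2)&\lesssim\omega_1(y,\eta_1)v_1(\eta_2),\\
\widetilde\omega(x,\zeta,\xi_1+\xi_2,z_1+z_2)&\lesssim
\widetilde\omega(x,\zeta,\xi_1,z_1)v_2(\xi_2,z_2).
\end{aligned}
\end{equation}

\begin{cor}
Let $\fy$ be real with $\fy''\in M^{\infty,1}_{(v)}(\rr{3n})$, and let
\eqref{det1}, \eqref{w3} and $|\det\fy''_{y,\zeta}|\ge\dd$ hold. If
$a(x,y,\zeta)=a_0(x,\zeta)$ with
$a_0\in M^{p,q}_{(\widetilde\omega)}(\rr{2n})$ and $q\le p$, then {\rm(1)} and
{\rm(2)} of Theorem \ref{main} hold, with norms
$\lesssim C_\fy\nm{a_0}{M^{p,q}_{(\widetilde\omega)}}$.
\end{cor}

\begin{proof}
Take $V_2=\{(0,y,0)\}$ and
$\omega(X,\Xi)=\widetilde\omega(x,\zeta,\xi,z)v_1(\eta)$. Then \eqref{w2}
holds. Since
$\omega_1(y,-\fy'_y)\lesssim\omega_1(y,-\eta)v_1(\eta-\fy'_y)$, so does
\eqref{w1}, with $\omega_0$ equal to its left-hand side. Finally,
\[
|V_\chi a(X,\Xi)|=|V_{\chi_2\otimes\chi_3}a_0(x,\zeta,\xi,z)|\,
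|\mathscr F\chi_1(\eta)| ,
\]
so $\nm a{\Theta^{p,q}_{(\omega)}}\lesssim
\nm{a_0}{M^{p,q}_{(\widetilde\omega)}}$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
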